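\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
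\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Path}[1]{R\langle\!\langle #1\rangle\!\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Locally trivial degenerations into Hitchin systems]{Local triviality of the Donagi--Ein--Lazarsfeld degeneration and compact deformations of orthogonal Hitchin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deforming a smooth projective surface $S$ to the normal bundle of a curve $C$ of genus at least $2$ degenerates the moduli of one-dimensional sheaves on $S$ into the moduli of twisted Higgs bundles on $C$. We determine all pairs $(S,C)$ for which this degeneration of stacks is locally trivial in every rank and degree. For these pairs the fixed locus of any finite group also degenerates locally trivially. This covers the natural Lagrangians and Prymian integrable systems studied by Franco. For untwisted Higgs bundles of rank at least $3$, we show that the degeneration is flat exactly when $K_S$ is trivial on the formal neighbourhood of $C$, and that this can fail.

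As an application, we deform the $\SO(2m+1)$ and $\SO(2m)$ Hitchin systems of suitable curves of every genus from $2$ to $10$ into Lagrangian fibrations on projective symplectic varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Donagi, Ein and Lazarsfeld \cite{DEL} showed that the Beauville--Mukai system of a K3 surface degenerates into the Hitchin system \cite{Hi} of a curve lying on it. De Cataldo, Maulik and Shen \cite{dCMS} used the analogue for abelian surfaces to prove the P=W conjecture in genus $2$. Sawon \cite{Sa} proposed to match compact and non-compact fibrations by Prym varieties in the same way, and pointed out that on both sides there are systems with no known counterpart.

Starting from the compact side, Franco \cite{F} extended the construction to a smooth curve $C$ in an arbitrary smooth projective surface $S$. He identified the limits of the fixed loci of natural and Prym involutions, among them the systems of Markushevich--Tikhomirov \cite{MT} and Arbarello--Sacc\`a--Ferretti \cite{ASF}. His main results \cite[Theorems 4.1, 4.12 and 4.14]{F} assert that the moduli spaces and these fixed loci form flat families. Starting from the Hitchin side, Sawon and Shen \cite{SS} treated $\Sp(2m)$, and generalized Kummer varieties account for $\SL(n)$ in genus $2$ (see \cite{Sa,Z}). We know of no such construction for the two orthogonal series.

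These moduli spaces are usually singular, so one wants to know whether their singularities change in the limit. The question matters for the flatness of fixed loci, which does not follow from that of the ambient family: on $xy=t$, the involution $(x,y)\mapsto(-x,-y)$ fixes one point. For K3 and abelian surfaces, the family is smooth along the stable locus \cite{dCMS}, where Zhao \cite{Z} relates it to a deformation to the normal cone. For singular moduli spaces on such surfaces, local triviality was deduced from a theorem of Namikawa; see Mauri \cite[Remark 2.5]{Ma} and Felisetti--Mauri \cite[Appendix]{FM}. We are not aware of a criterion for other surfaces.

\subsection{Main results}

Let $C\subset S$ have genus at least $2$, normal bundle $L$ and formal neighbourhood $\hS$. We call a degeneration \emph{locally trivial} if it is an analytic product near each point of its central fibre. We prove [Theorem \ref{tm main}] that the degeneration of moduli stacks is locally trivial in all ranks and degrees \emph{if and only if} one of the following holds:
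\begin{enumerate}
\item[(I)] $K_S\cdot C<0$ or $C^2<0$;
\item[(II)] $K_S\cdot C=0$, and either $K_S|_C$ has infinite order or $K_S|_{\hS}$ has finite order;
\item[(III)] $C^2=0$, and either $L$ has infinite order or $C$ is the support of a fibre of a morphism from $S$ onto a curve;
\item[(IV)] $K_S\cdot C>0$, $C^2>0$, and $\hS$ is \emph{linear}, that is, isomorphic to the formal neighbourhood of the zero section of $L$.
\end{enumerate}
The list contains every such curve on a K3, abelian, Enriques, bielliptic or del Pezzo surface. In all four cases the moduli spaces degenerate locally trivially, for any polarization. So do the fixed locus of any finite group, its irreducible components and their normalizations [Theorem \ref{tm fixed}]. This strengthens the main theorems of \cite{F} from flatness to local triviality, and from involutions to finite groups.

Some hypothesis is needed even for flatness. If $L=K_C$ and the rank is at least $3$, the family of moduli spaces is flat if and only if $K_S|_{\hS}$ is trivial [Theorem \ref{tm flat}]. Every curve lies on a surface where this fails [Remark \ref{rm counterexample}], so the flatness assertion of \cite[Theorem 4.1]{F} does not hold in the generality stated there.

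We then fill in the orthogonal cases of Sawon's correspondence. Let $C$ be fixed pointwise by an anti-symplectic involution of a K3 surface. Each component of its $\SO(2m+1)$-Higgs moduli space is a locally trivial degeneration of a projective symplectic variety with a Lagrangian fibration, whose general fibres are isogenous to Prym varieties. The same holds for $\SO(2m)$, $m\geq2$, if the involution fixes a second curve [Theorem \ref{tm orthogonal}].

The necessity of (I)--(IV) is proved for the stacks. For the moduli spaces our only converse is Theorem \ref{tm flat}. We leave open the existence of compact deformations for exceptional groups, and for $\SL(n)$ with $n\geq3$ in genus at least $3$.

\subsection{Outline of the paper}

Section \ref{sc prelim} recalls the degeneration and describes its local rings by quivers with relations. In Section \ref{sc sufficient} we remove the parameter of the degeneration from those relations. Section \ref{sc necessary} finds the obstructions and completes the classification; the key point there is that the singularities of the stack remember the spectral curve. Orthogonal Hitchin systems are treated in Section \ref{sc orthogonal}.

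\section{The degeneration and its local structure}\label{sc prelim}

\subsection{Generalities on the degeneration}\label{sc generalities}

We work over $\CC$, and write $R=\CC[[t]]$ and $R_k=R/t^{k+1}$. Let $(S,H)$ be a smooth polarized projective surface. Let $C\subset S$ be a smooth connected curve of genus $g\geq2$, with equation $s\in H^0(\Oo_S(C))$. The deformation to the normal cone is
\[
\bS=\{(y,t)\in\Tot(\Oo_S(C))\times\Aff \;:\; ty=s\}.
\]
It is smooth over $\Aff$, with fibres $\bS_t=S$ for $t\neq0$ and $\bS_0=\Tot(L)$. The affine morphism $\rho:\bS\to S$ restricts to the projection $p:\Tot(L)\to C$. The relative canonical bundle is $\rho^*K_S$; we usually omit $\rho^*$. The group $\Gm$ acts by $(y,t)\mapsto(cy,c^{-1}t)$. The thickenings $\bS_{(k)}=\bS\times_{\Aff}\Spec R_k$ depend only on $\hS$.

Let $\fM=\fM(n,d)$ be the stack of $H$-semistable sheaves $F$ of pure dimension $1$ with proper support on the fibres of $\bS$, such that
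\[
\chi(F\otimes N)=d+n(1-g)+n\,N\cdot C\qquad\text{for all }N\in\Pic(S).
\]
Simpson's construction \cite{Si}, applied to the blow-up of $S\times\Aff$ along $C\times\{0\}$, gives $\fM=[\bQ/\GL(V)]$ with $\bQ$ open in a relative Quot scheme, and a good quotient $\bM=\bM(n,d)$. Over $\Aff\setminus\{0\}$, the family $\bM$ is a product whose fibre is a projective moduli space of sheaves on $S$. The central fibres $\fM_0$ and $\bM_0$ parametrize semistable Higgs bundles $(E,\varphi:E\to E\otimes L)$ of rank $n$ and degree $d$. Near $t=0$ this is the family of \cite[\S4.1]{F}.

The Fitting support maps $\bM$ to the relative Hilbert scheme $\bB$ of proper curves in the fibres of $\bS$. The Hitchin base $\bigoplus_{i=1}^nH^0(L^i)$ is open in $\bB_0$. It parametrizes the spectral curves $A=\{y^n+a_1y^{n-1}+\dots+a_n=0\}$, for which
\begin{equation}\label{eq pushforward}
p_*\Oo_A=\bigoplus_{i=0}^{n-1}L^{-i}y^i .
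\end{equation}
If $C^2>0$, spectral curves are connected. Smooth ones exist for $n\gg0$, and for all $n$ if $L=K_C$. Near a line bundle on a smooth connected spectral curve, $\fM$ and $\bM$ are a relative Picard stack and scheme, hence smooth over $\bB$.

For sheaves of ranks $n$ and $n'$ on the same fibre, Serre duality and Riemann--Roch give
\begin{equation}\label{eq Serre}
\Ext^2(F,F')=\Hom(F',F\otimes K_S)^*,\qquad \chi(F,F')=-nn'C^2 .
\end{equation}
All $\Ext$ groups are taken on the fibre.

\subsection{Local triviality and vector fields}

A scheme $Z$ of finite type over $\Aff$ is \emph{locally trivial at} $z\in Z_0$ if $\widehat\Oo_{Z,z}\cong\widehat\Oo_{Z_0,z}[[t]]$ as $R$-algebras. It is \emph{locally trivial} if this holds at all closed points of $Z_0$. It is then flat along $Z_0$. The following criterion goes back to Zariski.

\begin{lemma}\label{lm derivation}
$Z$ is locally trivial at $z$ if and only if $\Oo_{Z,z}$ has a derivation $\delta$ with $\delta t=1$. This condition is open on $Z_0$ and local for the smooth topology.
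\end{lemma}

\begin{proof}
The functions $\delta t$, for $\delta$ a local derivation, form a coherent ideal $\mathfrak a$. Its formation commutes with completion and with smooth pull-back. A formal product structure gives $\mathfrak a_z=(1)$. Conversely, if $\delta t=1$, then $f\mapsto\sum_k(-t)^k\delta^kf/k!$ is a retraction of $\widehat\Oo_{Z,z}$ onto $\ker\delta$ with kernel $(t)$, and $\widehat\Oo_{Z,z}=(\ker\delta)[[t]]$.
\end{proof}

The flow of $\delta$ also trivializes the analytic germ of $Z$. By the lemma, local triviality makes sense for $\fM$. It depends only on $\hS$, and it can be checked at polystable sheaves, since every semistable sheaf specializes to one.

\begin{lemma}\label{lm permanence}
If $Z$ is locally trivial, then so are:
\begin{enumerate}
\item any good quotient of $Z$ by a reductive group acting over $\Aff$;
\item the fixed subscheme of a finite group acting over $\Aff$;
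\item the reduced irreducible components of $Z$, and their normalizations;
\item when $Z$ is normal, any finite normal cover which is \'etale in codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assume $Z$ affine. The invariant closed sets $V(\mathfrak a)$ and $Z_0$ are disjoint, so $\mathfrak a$ contains an invariant $f\equiv1 \bmod t$. The Reynolds operator gives an invariant $\delta$ with $\delta t=f$, and $\delta/f$ descends. For (2), average $\delta$ at a fixed point. An invariant derivation preserves the ideal generated by the functions $\gamma^*f-f$. For (3), derivations in characteristic zero preserve minimal primes and extend to normalizations \cite{Se}. In (4), $\delta$ lifts to the \'etale locus and extends by normality.
\end{proof}

\subsection{Quivers with relations}\label{sc quivers}

Let $(F_i)_{i\in I}$ be pairwise non-isomorphic stable sheaves of the same slope on $\bS_0$. Let $\Aa$ be the category of coherent sheaves on the threefold $\bS$ which are iterated extensions of the $F_i$. It is an abelian category of finite length whose simple objects are the $F_i$. By Gabriel \cite{Ga}, $\Aa$ is the category of finite-dimensional continuous modules over a complete basic algebra $\Lambda$, formed by the morphisms between the projective covers of the $F_i$ in pro-$\Aa$.

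Multiplication by $t$ makes $\Lambda$ an $R$-algebra, and $\Lambda/t$ corresponds to the sheaves on $\bS_0$. Hence $\Lambda$ is a quotient of the completed path algebra $\Path{Q}$, where the arrows of $Q$ from $i$ to $j$ form a basis of $\Ext^1(F_i,F_j)^*$. We call the elements of the kernel \emph{relations}. We give the arrows degree $1$ and \emph{we give $t$ degree $3$}.

Let $F=\bigoplus F_i^{\oplus\alpha_i}$, and let $B$ be an Artinian local $R$-algebra. A deformation of $F$ over $B$ is an object of $\Aa$ with a $B$-action and reduction $F$, whose length is the product of the lengths of $B$ and $F$. In other words, it is a representation of $\Lambda$ on $\bigoplus B^{\alpha_i}$ lifting the semisimple one. So the miniversal ring $O_\alpha$ of $\fM$ at $F$ is the ring of power series over $R$ on $\Rep_\alpha Q=\Ext^1(F,F)$, modulo the matrix entries of the relations.

\begin{lemma}\label{lm quadratic}
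For $\psi\in\Ext^2(F_i,F_j)^*$, let $q_\psi$ be the combination of paths of length two from $i$ to $j$ obtained by composing the Yoneda product with $\psi$. There is a relation from $i$ to $j$ equal to $q_\psi$ plus terms of degree at least $3$.
\end{lemma}

\begin{proof}
Let $\fm$ be the radical of $\Lambda/t$. The projective cover of $F_i$ modulo $(t,\fm^3)$ is a sheaf on $\bS_0$ with three semisimple layers. Its first extension class is the universal one, and its second is given by the multiplication $(\fm/\fm^2)^{\otimes2}\to\fm^2/\fm^3$. The Yoneda product of these classes vanishes. Applying $\psi$, we find that $q_\psi$ is zero in $\fm^2/\fm^3$.
\end{proof}

\section{Locally trivial degenerations}\label{sc sufficient}

In this section we prove that conditions (II) and (III) are sufficient.

\subsection{Trivial canonical bundle}

We begin with a dimension estimate and a fact from invariant theory.

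\begin{lemma}\label{lm dimension}
If $K_S|_{\hS}$ is trivial, then $\fM$ has dimension at least $2n^2(g-1)+2$ at every point of $\fM_0$.
\end{lemma}

\begin{proof}
Here $L=K_C$. Put $\gamma=n^2(g-1)+1$, which is both the genus of $nC$ and the dimension of the Hitchin base. An infinitesimal deformation of $nC$ in $S$ lies in $\hS$, so its normal bundle is its relative dualizing sheaf. As $h^0(\Oo_{nC})=1$, the sections of that sheaf form a free module of rank $\gamma$, compatibly with base change. By $T^1$-lifting \cite{Ka}, the Hilbert scheme of $S$ is smooth of dimension $\gamma$ at $nC$.

Thus $\bB$ has dimension at least $\gamma+1$ at the origin of the Hitchin base, where $\bB_0$ is smooth of dimension $\gamma$. So $\bB$ is smooth over $\Aff$ there, and therefore at some smooth spectral curve. At a line bundle on that curve, $\fM$ is smooth over $\Aff$ of dimension $2\gamma$. The Higgs stack $\fM_0$ is irreducible \cite[\S\S1.1, 2.1]{BD}, so the component of $\fM$ through this point contains it.
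\end{proof}

The next lemma is a form of the stabilization of trace algebras; compare \cite{CEG}. Let $Q$ be a finite doubled quiver and let $q=\sum_a[a,a^*]$, where the sum runs over the arrows before doubling. Let $Z_\alpha\subset\Rep_\alpha Q$ be the subscheme defined by $q=0$.

\begin{lemma}\label{lm trace}
Let $w$ be a linear combination of cycles of length $k$ such that $\tr w=0$ on $Z_\alpha$ for all $\alpha$ with positive entries. Then $w=qu+\sum_b[b,u_b]$, where $u$ is a combination of cycles of length $k-2$, $b$ runs over the arrows, and $u_b$ is a combination of paths of length $k-1$ from the head of $b$ to its tail.
\end{lemma}

\begin{proof}
For $k\leq1$ the hypothesis gives $w=0$. Let $k\geq2$ and take all $\alpha_i\geq k$. By the Reynolds operator, $\tr w=\tr(qf)$ on $\Rep_\alpha Q$ for an equivariant polynomial map $f:\Rep_\alpha Q\to\bigoplus\mathfrak{gl}_{\alpha_i}$ of degree $k-2$. By the fundamental theorems of invariant theory \cite{Pr,LP}, $f$ is a combination of cycles whose coefficients are polynomials in traces of cycles of positive length. By the same theorems, these traces, for cycles taken up to rotation, satisfy no polynomial relation in degree at most $k$. Comparing the terms with a single trace, we get $w=qu$ up to rotation of cycles. Rotating a cycle by one arrow changes it by a term $[b,u_b]$.
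\end{proof}

The comparison of tangent cones in the next proof is borrowed from Kaledin--Lehn--Sorger \cite{KLS}. On a single K3 or abelian surface, the quadratic local model is known by formality \cite{BZ,BMM}.

\begin{proposition}\label{pr trivial}
If $K_S|_{\hS}$ is trivial, then $\fM$ is locally trivial.
\end{proposition}

\begin{proof}
Let the $F_i$ be the stable summands of a polystable sheaf on $\bS_0$, with ranks $n_i$. The Serre pairing on $\bigoplus\Ext^1(F_i,F_j)$ is symplectic. In a Darboux basis $Q$ is a doubled quiver, and Lemma \ref{lm quadratic} gives a relation $r=q+(\text{degree}\geq3)$ consisting of cycles.

Let $\alpha$ be \emph{any} dimension vector with positive entries, and put $n=\sum\alpha_in_i$. By \eqref{eq Serre} there are $2\delta_{ij}+n_in_j(2g-2)$ arrows from $i$ to $j$. So $\alpha$ lies in the fundamental region, and
\[
\mathrm{p}(\alpha):=1-\textstyle\sum\alpha_i^2+\frac12\dim\Rep_\alpha Q=1+n^2(g-1).
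\]
This function is strictly superadditive on non-zero dimension vectors. By \cite[Theorem 1.2]{CB}, $Z_\alpha$ is therefore reduced and irreducible, of dimension $\sum\alpha_i^2+2n^2(g-1)+1$. Filter $O_\alpha$ by degree. Then $\gr O_\alpha$ is a quotient of the domain $\CC[Z_\alpha][t]$, and by Lemma \ref{lm dimension} it has the same dimension. Hence
\begin{equation}\label{eq gr}
\gr O_\alpha=\CC[Z_\alpha][t].
\end{equation}

Suppose that $r=q+w+(\text{degree}>k)$, with $w$ homogeneous of degree $k\geq3$. We have $\tr q=0$ identically and $\tr r=0$ in $O_\alpha$. So $\tr w$ vanishes in \eqref{eq gr} for every $\alpha$. Applying Lemma \ref{lm trace} to the coefficient of each power of $t$, we write
\[
w=qu+\sum_a\bigl([v_a,a^*]+[a,v_{a^*}]\bigr),
\]
where $\deg u=k-2$ and $v_b$ has degree $k-1$ and the same endpoints as $b$. Take $b+v_b$ as new arrows and replace $r$ by $r(1-u)$. Then $r=q+(\text{degree}>k)$, and \eqref{eq gr} is unaffected.

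The process converges, so $q$ is a relation for a suitable choice of arrows. We obtain a surjection $\widehat\Oo_{Z_\alpha,0}[[t]]\to O_\alpha$, which is an isomorphism by \eqref{eq gr}.
\end{proof}

\subsection{Canonical bundle of infinite order}

In this case the quadratic relations are rigid.

\begin{proposition}\label{pr infinite}
If $K_S\cdot C=0$ and $K_S|_C$ has infinite order, then $\fM$ is locally trivial.
\end{proposition}

\begin{proof}
Let $F=\bigoplus_{i\in I}F_i^{\oplus\alpha_i}$ be polystable on $\bS_0$, with all $\alpha_i>0$. Define a partial injection $\sigma$ of $I$ by $F_{\sigma i}\cong F_i\otimes K_S$. Taking determinants on $C$ shows that $\sigma$ has no cycles. So there is a function $h:I\to\mathbb Z$ with $h(\sigma i)=h(i)+1$.

By \eqref{eq Serre}, $\Ext^2(F_i,F_j)$ is $\CC$ if $j=\sigma i$ and zero otherwise, and $\Ext^1(F_i,F_l)$ is dual to $\Ext^1(F_l,F_{\sigma i})$. For $i$ in the domain of $\sigma$, Lemma \ref{lm quadratic} thus gives a relation from $i$ to $\sigma i$ with leading term
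\[
q_i=\sum_l\sum_{a:\,i\to l}a\,a^\dagger .
\]
Here paths are read from left to right, and the $a^\dagger$ form a basis of the span of the arrows from $l$ to $\sigma i$. Put $q=\sum q_i$.

We claim that every monomial $w$ from some $i$ to $\sigma i$, of degree $k\geq3$ and possibly containing a power of $t$, equals $Dq$ for an $R$-linear derivation $D$ of degree $k-2$ killing the idempotents. Write $w=au$, where $a:i\to l$ is the first arrow. Let $D$ send $a^\dagger$ to $u$, and kill the other basis elements from $l$ to $\sigma i$ and all remaining arrows. Then $Dq-w$ is a combination of monomials $ub$ with $b:\sigma i\to\sigma l$, and is zero if $\sigma l$ is undefined. The sum of $h$ over all vertices of the path but the last is larger by one for $ub$ than for $au$. This sum is bounded on paths of given length, so the claim follows by descending induction.

Successive substitutions $b\mapsto b+Db$ now turn the relations into the $q_i$ themselves. The ideal defining $O_\alpha$ is generated by at most $\dim\Ext^2(F,F)=\sum\alpha_i\alpha_{\sigma i}$ elements, because $\Ext^2(F,F)$ is an obstruction space over $R$. Modulo $t$, its elements have order at least two. The entries of the $q_i$ are $\sum\alpha_i\alpha_{\sigma i}$ quadrics in this ideal. They are linearly independent, as one sees from the terms in which $a$ is a loop at $i$. By Nakayama's lemma they generate the ideal, and they do not involve $t$.
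\end{proof}

\subsection{Curves of self-intersection zero}

If $\deg L\leq0$, any Higgs field on $E$ preserves the maximal destabilizing subbundle. Hence $(E,\varphi)$ is semistable exactly when $E$ is.

\begin{proposition}\label{pr zero}
Suppose that $C^2=0$, and that either $L$ has infinite order or $\Oo_S(C)$ is trivial on a Zariski neighbourhood of $C$. Then $\fM$ is locally trivial.
\end{proposition}

\begin{proof}
The locus of local triviality is open and $\Gm$-invariant, so it suffices to consider a point $(E,0)$ with $E$ polystable. Let the $F_i$ be the distinct twists of the summands of $E$ by powers of $L$. The functor $T=-\otimes\Oo_S(-C)$ is an autoequivalence of $\Aa$, and multiplication by $y$ is a natural transformation $T\to\mathrm{id}$. Either $T=\mathrm{id}$, or $T$ generates a free action of $\mathbb Z$ on $I$. In both cases we can choose projective covers $P_i$ of the $F_i$ which are permuted by $T$. Then $T$ becomes an $R$-algebra automorphism of $\Lambda$, and $y$ becomes an element such that $ay=yT(a)$ for all $a\in\Lambda$.

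An object killed by $y$ is an iterated extension of the $F_i$ on $C$ together with a nilpotent endomorphism $t$. Since $\Ext^2$ vanishes on $C$, we have $\Lambda/y\Lambda=\Path{Q'}$, where the arrows of $Q'$ are arbitrary lifts of bases of the spaces $\Ext^1_C(F_i,F_j)^*$. Choose these lifts in $\Lambda$ so that $T$ permutes them. Every element of $\Lambda$ is then a sum $\sum_jy^jx_j$ with $x_j\in\Path{Q'}$.

To see that this expression is unique, we show that $y^j:T^j(P_i/y)\to P_i/y^{j+1}$ is injective. The pro-object $P_i/y$ is a limit of objects $\Ee$ which are free over some $R_k$, that is, of vector bundles on $C\times\Spec R_k$. Each $\Ee$ extends to a vector bundle $\Ee'$ on the curve $\{y^{j+1}=t^{k+1}=0\}\subset\bS$, since the obstructions lie in an $H^2$. The sheaf $\Ee'$ belongs to $\Aa$, so $P_i\to\Ee$ lifts to $\Ee'$. As $y^j:T^j\Ee\to\Ee'$ is injective, the assertion follows in the limit.

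Thus the elements $y^j\cdot(\text{path})$ form a topological $R$-basis of $\Lambda$, and their multiplication table does not involve $t$. Hence $\Lambda\cong(\Lambda/t)[[t]]$ and $O_\alpha\cong(O_\alpha/t)[[t]]$.
\end{proof}

\subsection{Cyclic covers}

The torsion cases reduce to the previous ones.

\begin{proposition}\label{pr covers}
If $K_S|_{\hS}$ has finite order, or if $C$ is the support of a fibre of a morphism onto a curve, then $\fM$ is locally trivial.
\end{proposition}

\begin{proof}
Let $N=K_S$ in the first case and $N=\Oo_S(C)$ in the second, and let $m$ be the order of $N|_C$. We first arrange that $N^m$ is trivial on a Zariski neighbourhood $U$ of $C$. In the second case this holds because $m$ is the multiplicity of the fibre of the Stein factorization \cite[III.8.3]{BHPV}.

In the first case $C^2>0$. The kernel of $\Pic(\hS)\to\Pic(C)$ is filtered by the vector spaces $H^1(L^{-k})$, so it is torsion free and $N^m|_{\hS}$ is trivial. Since $L$ is ample, theorems of Hartshorne \cite[\S6]{Ha} and Gieseker \cite[\S4]{Gi} provide a projective surface containing $C$, with the same formal neighbourhood, on which every formal-rational function along $C$ is rational. Replace $S$ by a desingularization of it. A formal generator of $N^m$ is then a rational section, regular and non-zero along $C$.

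Let $\widetilde U\to U$ be the associated \'etale cover, with group $\Gamma=\mu_m$. The preimage of $C$ is connected, and $N$ becomes trivial. Choose a smooth equivariant projective compactification of $\widetilde U$ with a $\Gamma$-linearized polarization $\widetilde H$. By Proposition \ref{pr trivial} or \ref{pr zero}, its Quot charts $\widetilde\bQ$ are locally trivial.

The pull-back $\widetilde F$ of a semistable $F$ on $\bS_0$ is semistable, by uniqueness of the Harder--Narasimhan filtration. For $k\gg0$ the representation of $\Gamma$ on $V=H^0(\widetilde F\otimes\widetilde H^k)$ defines an action on $\widetilde\bQ$. Near $\widetilde F$, the fixed scheme parametrizes $\Gamma$-equivariant sheaves with an equivariant framing by $V$. By \'etale descent, it is a smooth chart of $\fM$ at $F$. It is locally trivial by Lemma \ref{lm permanence}(2).
\end{proof}

\section{Obstructions and the classification}\label{sc necessary}

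\subsection{Flat degenerations into the Hitchin system}

The first obstruction comes from line bundles on $\hS$.

\begin{lemma}\label{lm line bundle}
Suppose that $C^2>0$. Let $N\in\Pic(S)$ be trivial on $kC$ for some $k\geq1$, and let $e\in H^1(L^{-k})$ be the obstruction to its triviality on $(k+1)C$. Let $A_t\subset\bS_t$ be a holomorphic family of smooth curves over a disc, with $A=A_0$ a spectral curve of degree $n$. If $N|_{A_t}$ is trivial for all $t$, then $ey^k=0$ in $H^1(\Oo_A)$. In particular $e=0$ if $k<n$.
\end{lemma}

\begin{proof}
By the seesaw principle, $N$ is trivial on the total space of the family. Since $s=ty$, its restriction to $\bS_{(k)}$ is given by the cocycle $1+t^key^k$. As $H^0(\Oo_A)=\CC$, the map $\xi\mapsto1+t^k\xi$ embeds $H^1(\Oo_A)$ in the Picard group of the family over $R_k$. The last statement follows from \eqref{eq pushforward}.
\end{proof}

When $C^2>0$ we have $H^0(\Oo_{kC})=\CC$, so a line bundle which is trivial on every $kC$ is trivial on $\hS$.

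\begin{theorem}\label{tm flat}
Suppose that $L=K_C$. Fix $d$ and $n\geq3$, or any $n\geq1$ if $C$ is not hyperelliptic. The following are equivalent:
\begin{enumerate}
\item $\bM(n,d)$ is flat over $\Aff$;
\item $\bM(n,d)$ is locally trivial;
\item $K_S|_{\hS}$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{pr trivial} and Lemma \ref{lm permanence}(1) show that (3) implies (2), and (2) implies (1). Assume (1). Then $\bB$ is flat, hence smooth, over $\Aff$ at every smooth spectral curve $A$. Take a holomorphic section $A_t$ through $A$. The curve $A_t$ has genus $\gamma=n^2(g-1)+1$, and its normal bundle has degree $2\gamma-2$ and $\gamma$ independent sections. So the normal bundle is the canonical bundle, and $K_S|_{A_t}$ is trivial.

Suppose by induction that $K_S|_{kC}$ is trivial, with obstruction $e\in H^1(K_C^{-k})$. By Lemma \ref{lm line bundle} we may assume that $k\geq n$, and $ey^k=0$ on every smooth spectral curve. In the decomposition \eqref{eq pushforward}, the class $ey^k$ depends polynomially on $A$. So it vanishes on all spectral curves.

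On the curve $y^{n-1}(y-a)=0$, where $a\in H^0(K_C)$, we have $y^k=a^{k-n+1}y^{n-1}$. Hence $a^{k-n+1}e=0$ in $H^1(K_C^{1-n})$. By Serre duality, $e$ annihilates the image of
\[
\operatorname{Sym}^{k-n+1}H^0(K_C)\otimes H^0(K_C^n)\longrightarrow H^0(K_C^{k+1}).
\]
This map is onto, by the base point free pencil trick if $n\geq3$ and by Noether's theorem if $C$ is not hyperelliptic. Thus $e=0$.
\end{proof}

\begin{remark}\label{rm counterexample}
Given any $C$, take a non-split extension $0\to\Oo_C\to W\to K_C\to0$. Let $\pi:S\to C$ be the ruled surface of rank one quotients of $W$, and embed $C$ by the quotient $K_C$. Then $L=K_C$ and $K_S=N^{-2}$, where $N=\Oo_S(C)\otimes\pi^*K_C^{-1}$. We have $\pi_*\Oo_{2C}(C)=W$ and $\pi_*(\pi^*K_C|_{2C})=K_C\oplus\Oo_C$, so a trivialization of $N|_{2C}$ would split the extension. Hence $N|_{2C}$ defines a non-zero element of the vector space $H^1(K_C^{-1})$, and $K_S|_{2C}$ is not trivial. Therefore $\bM(n,d)$ is not flat for any $n\geq3$ and any $d$.
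\end{remark}

\subsection{Recovering spectral curves from singularities}

We next extract information from the quadratic part of the local equations of $\fM$.

\begin{lemma}\label{lm transport}
Let $\fM$ be locally trivial at a polystable sheaf $F=\bigoplus F_j^{\oplus\alpha_j}$, and let $G=\Aut(F)$. For small $t$ there are holomorphic families of pairwise non-isomorphic stable sheaves $F_{j,t}$ on $\bS_t$, with $F_{j,0}=F_j$, such that $F(t)=\bigoplus F_{j,t}^{\oplus\alpha_j}$ admits a $G$-equivariant linear isomorphism
\[
\Ext^1(F,F)\cong\Ext^1(F(t),F(t))
\]
matching the cones $\{e: e\circ e=0\}$.
\end{lemma}

\begin{proof}
Let $W\subset\bQ$ be an affine Luna slice at $F$, so that $[W/G]\to\fM$ is \'etale. As in Lemma \ref{lm permanence}(1), there is a $G$-invariant vector field $\delta$ on $W$ near $F$ with $\delta t=1$. Its flow carries $F$ to $G$-fixed points $w_t\in W_t$, and it identifies the formal germs $(W_t,w_t)$ equivariantly. The sheaf $F(t)$ at $w_t$ decomposes under $G$ as stated. The germ $(W_t,w_t)$ is its miniversal space. Its tangent space is $\Ext^1(F(t),F(t))$, and $e$ lifts to second order exactly when $e\circ e=0$.
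\end{proof}

For $i\neq j$, comparing isotypic components shows that $\dim\Ext^1(F_{i,t},F_{j,t})$ is constant. By \eqref{eq Serre}, so is $\dim\Hom(F_{j,t},F_{i,t}\otimes K_S)$. The same holds for $i=j$ when $F$ is stable.

\begin{proposition}\label{pr torsion necessary}
Suppose that $K_S|_C$ has finite order $m$ and that all the $\fM(n,d)$ are locally trivial. Then $K_S^m|_{\hS}$ is trivial.
\end{proposition}

\begin{proof}
Let $F_0$ be a line bundle on a smooth spectral curve $A$ of degree $n\gg0$. By \eqref{eq pushforward}, $K_S|_A$ has order $m$. So the sheaves $F_j=F_0\otimes K_S^j$, for $j\in\mathbb Z/m$, are distinct. Apply Lemma \ref{lm transport} to their sum. We get non-zero maps $F_{j+1,t}\to F_{j,t}\otimes K_S$ between stable sheaves of equal slope, so these maps are isomorphisms. Thus $K_S^m$ is trivial on the support of $F_{0,t}$. By Lemma \ref{lm line bundle} it is trivial on $nC$, and $n$ is arbitrarily large.
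\end{proof}

\begin{lemma}\label{lm Torelli}
Suppose that $K_S\cdot C>0$, that $C^2>0$, and that all the $\fM(n,d)$ are locally trivial. For $n\gg0$, every smooth spectral curve $A$ of degree $n$ lies in a holomorphic family $A_t\subset\bS_t$ with $A_t\cong A$ for all small $t$.
\end{lemma}

\begin{proof}
Put $\kappa=nK_S\cdot C$. The genus of $A$ is $\gamma=1+(n^2C^2+\kappa)/2$. Take $n\geq4$ so large that $2\kappa\leq\gamma$. The sections of $K_A=p^*(K_CL^{n-1})$ include $H^0(K_CL^{n-1})$, which embeds $C$, and $yH^0(K_CL^{n-2})\neq0$. So the canonical map is birational, and $A$ is not hyperelliptic.

For an effective divisor $D$ on $A$, let $\langle D\rangle$ be the kernel of $H^1(\Oo_A)\to H^1(\Oo_A(D))$. The lines $\langle x\rangle$, for $x\in A$, form the canonical curve. If $h^0(D+D')=1$, then $H^0(\Oo_A(D+D')/\Oo_A)$ injects into $H^1(\Oo_A)$, and so
\begin{equation}\label{eq spans}
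\langle D\rangle\cap\langle D'\rangle=\langle\gcd(D,D')\rangle .
\end{equation}
Let $F_0$ be a line bundle on $A$, and let $F_D=F_0\otimes K_S(-D)$ with $h^0(D)=1$. We claim that
\begin{equation}\label{eq annihilator}
\langle D\rangle=\{\xi\in\Ext^1(F_0,F_0)\;:\;\eta\circ\xi=0\text{ for all }\eta\in\Ext^1(F_0,F_D)\}.
\end{equation}
Indeed, $\Ext^2(F_0,F_D)^*$ is spanned by the inclusion $\psi:F_D\to F_0\otimes K_S$. By Serre duality, the right-hand side is the kernel of $\psi^*:\Ext^1(F_0,F_0)\to\Ext^1(F_D,F_0\otimes K_S)$. If $N_A$ is the normal bundle of $A$, the local-to-global sequence makes $\psi^*$ an extension of the injective map $H^0(N_A)\to H^0(N_A(D))$ by $H^1(\Oo_A)\to H^1(\Oo_A(D))$. This proves \eqref{eq annihilator}. Both formulas hold for smooth curves in any fibre $\bS_t$.

Choose $(2\gamma-2)^2+1$ general points $x\in A$. Through each of them take two general effective divisors $D,D'$ of degree $\kappa$. Then $h^0(D+D')=1$ and $\gcd(D,D')=x$. Let $F$ be the sum of $F_0^{\oplus2}$ and of the sheaves $F_D$ for all the chosen divisors. These line bundles are distinct and have the same degree, so Lemma \ref{lm transport} applies.

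Let $A_t$ be the support of $F_{0,t}$. Since $\Hom(F_{D,t},F_{0,t}\otimes K_S)$ remains one-dimensional, we have $F_{D,t}=F_{0,t}\otimes K_S(-D_t)$ for a deformation $D_t\subset A_t$ of $D$. For small $t$, the curve $A_t$ is not hyperelliptic and $h^0(D_t+D_t')=1$.

The isomorphism of Lemma \ref{lm transport} preserves the isotypic components
\[
\mathfrak{sl}_2\otimes\Ext^1(F_0,F_0)\qquad\text{and}\qquad\Hom(\CC^2,\CC)\otimes\Ext^1(F_0,F_D).
\]
It therefore induces isomorphisms on the second factors. Call the first one $\iota:\Ext^1(F_0,F_0)\to\Ext^1(F_{0,t},F_{0,t})$. Take $\nu\in\mathfrak{sl}_2$ and $v\in\Hom(\CC^2,\CC)$ with $\nu^2=0$ and $v\nu\neq0$. The square of $\nu\otimes\xi+v\otimes\eta$ is $v\nu\otimes(\eta\circ\xi)$. So \eqref{eq annihilator} gives $\iota\langle D\rangle=\langle D_t\rangle$.

By \eqref{eq spans}, $\iota$ sends each chosen point $\langle x\rangle$ to a point of the canonical curve of $A_t$. Two integral curves of degree $2\gamma-2$ with more than $(2\gamma-2)^2$ common points coincide. Hence $\iota$ maps $A$ isomorphically onto $A_t$.
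\end{proof}

The obstruction classes in the next proof are those of Grauert \cite{Gr}.

\begin{proposition}\label{pr linear}
Under the hypotheses of Lemma \ref{lm Torelli}, $\hS$ is linear.
\end{proposition}

\begin{proof}
We construct compatible $\Gm$-equivariant trivializations $\bS_{(k)}\cong\bS_0\times\Spec R_k$. On functions of weight zero they give compatible algebra isomorphisms $\Oo_{(k+1)C}\cong\bigoplus_{i\leq k}L^{-i}(ty)^i$, as required.

Suppose that $\bS_{(k-1)}$ has been trivialized. The obstruction to the next step is a homogeneous class $\theta\in H^1(\bS_0,T_{\bS_0})$. It has the weight of $y^k\partial_z$ and $y^{k+1}\partial_y$, where $z$ is a local coordinate on $C$. Take $A_t$ as in Lemma \ref{lm Torelli}, with $n>k+1$. By the Fischer--Grauert theorem this family is trivial. So the inclusion of $A$ extends to $A\times\Spec R_k\to\bS_{(k)}$.

By \eqref{eq pushforward} we have $H^0(A,p^*T_C)=0$ and $H^0(A,p^*L)=H^0(L)\oplus\CC y$. Hence, modulo $t^k$, our map is the constant inclusion followed by an automorphism $y\mapsto c(t)y+b(t)$ with $b(t)\in H^0(L)\otimes R_{k-1}$. This automorphism lifts over $R_k$ and is the identity modulo $t$, so composing the trivialization with it does not change $\theta$. The obstruction to extending the constant inclusion over $R_k$ is the restriction of $\theta$ to $H^1(A,T_{\bS_0}|_A)$. This restriction therefore vanishes.

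Consider the sequence $0\to p^*L\to T_{\bS_0}\to p^*T_C\to0$. The image of $\theta$ in $H^1(p^*T_C)$ lies in $H^1(T_CL^{-k})y^k$, which injects into $H^1(A,p^*T_C)$. So this image is zero, and $\theta$ comes from $H^1(L^{-k})y^{k+1}$. That space injects into $H^1(A,p^*L)$, which injects into $H^1(A,T_{\bS_0}|_A)$ because $H^0(A,p^*T_C)=0$. Thus $\theta=0$.
\end{proof}

\subsection{The classification and the degeneration of fixed loci}

We can now prove the main theorem.

\begin{theorem}\label{tm main}
Let $C$ be a smooth connected curve of genus at least $2$ on a smooth polarized projective surface $S$. The stack $\fM(n,d)$ is locally trivial for all $n$ and $d$ if and only if $(S,C)$ satisfies one of the conditions \textup{(I)--(IV)} of the introduction.
\end{theorem}

\begin{proof}
Since $C^2+K_S\cdot C=2g-2>0$, the numerical conditions in (I)--(IV) are exclusive and exhaustive. We treat them in turn.

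If $K_S\cdot C<0$, then $\Ext^2(F,F)=0$ for every semistable $F$ on $\bS_0$, by \eqref{eq Serre}. So $\fM$ is smooth over $\Aff$ along $\fM_0$. If $C^2<0$, a semistable Higgs bundle has $E$ semistable, and so $\Hom(E,E\otimes L)=0$. The closed substack of vector bundles on $\{y=0\}=C\times\Aff$ then has the same central fibre as $\fM$. It is smooth over $\Aff$, so it equals $\fM$ near $\fM_0$.

If $K_S\cdot C=0$, sufficiency is given by Propositions \ref{pr infinite} and \ref{pr covers}, and necessity by Proposition \ref{pr torsion necessary}.

If $C^2=0$, sufficiency is given by Propositions \ref{pr zero} and \ref{pr covers}. Conversely, let $L$ have finite order $m$. The spectral curves $y^m=c$ with $c\neq0$ are smooth and connected, and they form an open subset of $\bB_0$. Local triviality implies that $\bB$ is smooth over $\Aff$ there. Hence $S$ contains a one-dimensional algebraic family of smooth connected curves numerically equivalent to $mC$. They are pairwise disjoint, so they are fibres of a morphism onto a curve. This morphism contracts $C$, and by Zariski's lemma $C$ is the support of a fibre.

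If both numbers are positive, necessity is Proposition \ref{pr linear}. If $\hS$ is linear, the $\bS_{(k)}$ are compatibly trivial, and hence so are the restrictions of $\fM$ to the $\Spec R_k$.
\end{proof}

\begin{theorem}\label{tm fixed}
Suppose that $(S,C)$ satisfies one of \textup{(I)--(IV)}. Then $\bM(n,d)$ is locally trivial for all $n$, $d$ and $H$. Let $\Gamma$ be a finite group acting over $\Aff$ on a neighbourhood of $\bM_0$. Then the fixed scheme of $\Gamma$ is locally trivial, with central fibre $\bM_0^\Gamma$. Its reduced irreducible components and their normalizations are locally trivial as well.
\end{theorem}

\begin{proof}
By Theorem \ref{tm main}, $\bQ$ is locally trivial. Apply Lemma \ref{lm permanence}, and recall that fixed schemes commute with base change.
\end{proof}

An automorphism of $(S,C)$, or a duality $\mathcal{E}xt^1(-,J)$ which respects $d$, preserves semistability on $\bS_0$. By openness it acts on a neighbourhood of $\bM_0$, whatever $H$ is. So the theorem applies to the natural and Prym involutions of \cite{F}.

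\begin{remark}\label{rm K3}
Let $S$ be a K3 surface. Since $H^1(\Oo_S(iC))=0$ for $i\geq0$, there are subspaces $V_i\subset H^0(\Oo_S(iC))$ restricting isomorphically onto $H^0(K_C^i)$. The curves $y^n+\sum a_iy^{n-i}=0$, with $a_i\in V_i$, define an injective morphism $\bigoplus V_i\times\Aff\to\bB$. It identifies the central fibre with the Hitchin base, so it is an open immersion near $t=0$. For $t\neq0$ such a curve has equation
\begin{equation}\label{eq chart}
s^n+ta_1s^{n-1}+\dots+t^na_n\in H^0(\Oo_S(nC)).
\end{equation}
If $C$ is pulled back from the quotient by an involution, choose the $V_i$ stable under it. An invariant curve in this chart then has an invariant equation, so it is pulled back too. Hence the degenerations of natural Lagrangians and Prymian systems in \cite[\S4.4]{F} agree with the full fixed loci near $t=0$, and they are locally trivial.
\end{remark}

\section{Compact deformations of orthogonal Hitchin systems}\label{sc orthogonal}

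\subsection{A component of the fixed locus}

Let $S$ be a K3 surface with an anti-symplectic involution $\zeta$ which fixes pointwise a curve $C$ of genus $g\geq2$. By Nikulin \cite{Ni}, $g\leq10$ and the other components of $\Fix(\zeta)$ are rational curves. For each $2\leq g\leq10$ there are examples with $\Fix(\zeta)\neq C$. The involution lifts to $\bS$ and acts by $y\mapsto-y$ on $\Tot(K_C)$.

Choose $N\in\Pic(S)$ such that
\[
J=N\otimes\zeta^*N\otimes\Oo_S(-\Fix(\zeta))
\]
is ample. The natural linearization of $J$ acts by $-1$ over every point of $\Fix(\zeta)$. We use the opposite one, which \emph{acts trivially over every fixed point}. Take $H=J$ and $d=nN\cdot C$, so that our sheaves have slope $\chi/(J\cdot c_1)=1/2$. The Prym involution
\[
\lambda(F)=\mathcal{E}xt^1(\zeta^*F,J)
\]
is exact on pure one-dimensional sheaves and sends slope $\mu$ to $1-\mu$. So it is a regular involution of $\bM$. It preserves Mukai's symplectic form on moduli of stable sheaves \cite[Proposition 3.11]{ASF}, \cite[\S2.3]{F}. After twisting by $N^{-1}$, it acts on $\bM_0$ by $(E,\varphi)\mapsto(E^*,-\varphi^t)$ \cite[\S3.2]{F}.

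Let $G$ be $\Sp(n)$ with $n$ even, or $\SO(n)$ with $n\geq3$. Let $\Mm$ be a connected component of the moduli space of semistable $G$-Higgs bundles on $C$. We use the following known facts.
\begin{itemize}
\item $\Mm$ is normal of dimension $(2g-2)\dim G$, by \cite{HSS} and Simpson's isosingularity theorem. The map $\Mm\to\bM_0$ is finite \cite[II, \S\S9--10]{Si}.
\item The Hitchin map of $\Mm$ is proper and surjective, with fibres of half dimension \cite{Hi,Fa}.
\item The general spectral curve is integral if $n$ is even. If $n$ is odd, it is the union of the zero section and a smooth connected curve meeting it transversally \cite{Hi}.
\end{itemize}
Let $Z_0$ be the image of $\Mm$ in $\bM_0$. A superscript $s$ will denote the locus of stable sheaves.

\begin{lemma}\label{lm central}
The general Hitchin fibre of $\Mm$ maps into $\bM_0^s$, and $Z_0$ is an irreducible component of $\bM_0^\lambda$. Either $\Mm$ is the normalization of $Z_0$, or $G=\SO(2m)$ and $\Mm$ is its normalization in the quadratic extension generated by $\sqrt{\det\varphi(x_0)}$, for any $x_0\in C$.
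\end{lemma}

\begin{proof}
A sheaf with integral Fitting support is stable. For odd $n$, a strictly polystable point of a general fibre would be the orthogonal sum of a line bundle with zero Higgs field and an orthogonal Higgs bundle of even rank. The determinant of the second Higgs field would locally be a square, contradicting transversality.

At a stable point, $\bM_0^\lambda$ is smooth. Its tangent space is the $\lambda$-invariant part of $\Ext^1(F,F)$, which is the space of first order deformations of the $G$-Higgs bundle. So $Z_0$ is a component.

A stable Higgs bundle has at most one compatible bilinear form up to isomorphism. For odd $n$, the automorphism $-1$ exchanges the two orientations. So $\Mm\to Z_0$ is birational, unless $G=\SO(2m)$ and the map has degree two. In that case the Pfaffian of $\varphi(x_0)$ separates the two sheets.
\end{proof}

The space $\bM^s$ is smooth over $\Aff$, and so is its fixed locus. Let $\bZ$ be the unique irreducible component of $\bM^\lambda$ containing $Z_0$. Over $\Aff\setminus\{0\}$ it is a product. Its fibre $Z$ is an irreducible component of the fixed locus in the projective moduli space $M=\bM_1$.

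Recall that a normal variety is \emph{symplectic} if its smooth locus has a symplectic form which extends to a resolution. The next lemma is essentially contained in \cite[\S3]{BCG}. We include a proof because we need the codimension estimate.

\begin{lemma}\label{lm symplectic}
The complement of $Z^s$ in $Z$ has codimension at least two. The normalization of $Z$ is a symplectic variety, and so is any finite normal cover of it which is \'etale in codimension one.
\end{lemma}

\begin{proof}
Stratify $M$ by polystable type. A stratum $\Sigma$ is \'etale locally a product of moduli spaces of stable sheaves. So the fixed locus $\Sigma^\lambda$ is smooth and symplectic, and its components have even dimension.

Near a polystable $F\in\Sigma$, the space $M$ is isomorphic to $\mu^{-1}(0)/\!/\Aut(F)$, where $\mu$ is the quadratic moment map on $\Ext^1(F,F)$ \cite{AS,BZ}. Translations by $\Ext^1(F,F)^{\Aut(F)}=T_F\Sigma$ preserve $\mu$. They give local vector fields on $M$ which preserve $\Sigma$ and span $T_F\Sigma$. If $F\in Z$, their averages under $\lambda$ span $T_F\Sigma^\lambda$, and the flows of these averages preserve $Z$. So $Z\cap\Sigma$ is a union of components of $\Sigma^\lambda$. As $Z^s$ is dense in $Z$ and has even dimension, the first statement follows.

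The Mukai form on $Z^s$ is obtained from the second Chern character of a quasi-universal sheaf, by pairing with the $2$-form of $S$ \cite[\S10.3]{HL}. Let $\widetilde Z$ be a resolution containing $Z^s$. Extending that sheaf to $\widetilde Z\times S$ extends the form to $\widetilde Z$. On the normalization, and on a cover as in the statement, the form is non-degenerate in codimension one. It is therefore non-degenerate on the whole smooth locus.
\end{proof}

\subsection{Extending the Pfaffian}

Let $G=\SO(2m)$. Suppose that $\Fix(\zeta)\neq C$, and pick $x_0\in C$ and $x_1\in\Fix(\zeta)\setminus C$. For a sheaf over $t\neq0$, let $\sigma\in H^0(\Oo_S(nC))$ be an equation of its support. After trivializing $\Oo_S(C)$ at both points, put
\[
f=t^{-n}\,\sigma(x_0)/\sigma(x_1).
\]
By \eqref{eq chart}, $f$ is a rational function on $\bZ$ whose restriction to $Z_0$ is a non-zero constant multiple of $\det\varphi(x_0)$.

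\begin{lemma}\label{lm parity}
The function $\sigma(x_0)/\sigma(x_1)$ has even order along every prime divisor of $Z^s$.
\end{lemma}

\begin{proof}
An isomorphism $F\cong\lambda F$ amounts to a perfect pairing $b$ on $F$ with values in the polar parts of rational sections of $J$. It is linear in the first variable and $\zeta$-semilinear in the second. If $F$ is stable, $b$ is unique up to a scalar. Hence $\zeta^*b(v,u)=\varepsilon\,b(u,v)$ for a sign $\varepsilon$, which is constant on the connected variety $\bZ^s$.

We compute $\varepsilon$ on $Z_0$. There $F$ is the cokernel of $y-\varphi$, where $\varphi$ is skew for a symmetric form $(\,,)$ on $E$, and
\[
b(u,v)=\bigl((y-\varphi)^{-1}u,\ \zeta^*v\bigr).
\]
Then $\zeta^*b(v,u)=((-y-\varphi)^{-1}\zeta^*v,u)=-b(u,v)$, so $\varepsilon=-1$.

Now take a formal arc $\Spec O\to Z^s$ transverse to the given divisor at a general point, where $O=\CC[[z]]$. It carries a family $F$ with a pairing $b$. The restriction $T_i$ of $F$ to $\{x_i\}\times\Spec O$ is presented by a square matrix with determinant $\sigma(x_i)\neq0$, up to a unit. So its length is the order of $\sigma(x_i)$. Duality transposes this matrix, so $b$ induces a perfect pairing $T_i\times T_i\to\operatorname{Frac}(O)/O$. Since $\zeta$ fixes $x_i$ and acts trivially on $J_{x_i}$, this pairing is skew-symmetric. A torsion module over a discrete valuation ring with a perfect alternating pairing has even length. So both $\sigma(x_0)$ and $\sigma(x_1)$ have even order.
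\end{proof}

\subsection{The deformation}

For $\Sp(2m)$ and a del Pezzo quotient $S/\zeta$, the following degeneration is due to Sawon and Shen \cite{SS}, apart from its local triviality.

\begin{theorem}\label{tm orthogonal}
Let $C$ be a curve of genus $g\geq2$ fixed pointwise by an anti-symplectic involution $\zeta$ of a K3 surface $S$. Let $G\subset\GL(n)$ be $\Sp(2m)$ or $\SO(2m+1)$ with $m\geq1$, or $\SO(2m)$ with $m\geq2$. In the last case assume that $\Fix(\zeta)\neq C$. For every connected component $\Mm$ of the moduli space of $G$-Higgs bundles on $C$, there is a normal variety $\bP$, locally trivial over $\Aff$, with a morphism $h:\bP\to\bB$ such that:
\begin{enumerate}
\item $\bP_0\cong\Mm$, and $h$ restricts there to the characteristic polynomial;
\item over $\Aff\setminus\{0\}$ the family is a product with fibre $P\to|nC|$, where $P$ is a projective symplectic variety of dimension $(2g-2)\dim G$;
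\item for a general $A\in h(P)$, the connected components of $h^{-1}(A)$ are Lagrangian abelian varieties, isogenous to the Prym variety of $\zeta$ acting on the normalization of $A$;
\item the symplectic form of $P$ and a non-zero multiple of Hitchin's form on $\Mm$ are restrictions of a relative symplectic form on $\bP^s$.
\end{enumerate}
\end{theorem}

\begin{proof}
The normalization $\bZ^\nu$ is locally trivial by Theorem \ref{tm fixed}, so its central fibre is normal. Since $\bZ^\nu\to\bZ$ is an isomorphism over $\bZ^s$, one connected component of this fibre is the normalization of $Z_0$. Remove the other components, and call the result $\bP'$.

If $\Mm\to Z_0$ is birational, put $\bP=\bP'$. Otherwise let $\bP$ be the normalization of $\bP'$ in the extension generated by $\sqrt f$. This cover is \'etale in codimension one, by Lemmas \ref{lm symplectic} and \ref{lm parity} and because $f$ is a unit at the generic point of $Z_0$. By Lemma \ref{lm permanence}(4), $\bP$ is locally trivial, and so $\bP_0$ is normal. In both cases Lemma \ref{lm central} gives (1). In the second case $t^n$ is a square, so the cover is a product over $t\neq0$. Now (2) follows from Lemma \ref{lm symplectic}.

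For (4), we pull back the relative Mukai form defined by a generator of $\rho^*K_S$. At $t=0$ it is Hitchin's form up to a scalar \cite[\S\S2.6, 4.2]{F}.

Since $P^s\to Z^s$ is finite \'etale, it is enough to prove (3) for $Z^\nu$. Write $\dim Z=2r$. For a curve $A\in|nC|$ we have $T_A^*|nC|=H^1(\Oo_A)$. Under this identification, the Hamiltonian vector fields of functions on $|nC|$ give the infinitesimal action of $\Pic^0(A)$ by tensor product. This is the usual description of the Beauville--Mukai system over smooth curves \cite{DEL}. By density it holds on the component of $M^s$ containing $Z^s$, because $\bM_0$ is irreducible and contains line bundles on smooth curves.

Let $\Pi_A$ be the identity component of $\{\eta\in\Pic^0(A):\zeta^*\eta\cong\eta^{-1}\}$. It acts on the fibre of $Z^s$ over $A$. A local function on $h(Z)$ extends to a $\zeta$-invariant function on $|nC|$, whose Hamiltonian field is $\lambda$-invariant. Therefore the Hamiltonian fields of $h|_{Z^s}$ are tangent to the $\Pi_A$-orbits. In particular they lie in $\ker dh$, so $dh$ has rank at most $r$ on $Z^s$. Where the rank is $r$, the fibre is Lagrangian and the $\Pi_A$-orbits are open in it.

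Along a connected component of a general fibre in $\bP_0'$, the sheaves are stable, their support is reduced, and $dh$ has rank $r$. These conditions are open, and $\bZ^\nu\to\bB$ is proper. So they also hold along each connected component $\Phi$ of a general fibre in $Z^\nu$. Thus $\Phi$ is Lagrangian and is a compact quotient of $\Pi_A$.

Let $\widetilde A$ be the normalization of $A$. If $\eta\otimes F\cong F$, then pulling back to $\widetilde A$ modulo torsion shows that $\eta$ is trivial on $\widetilde A$. So $\Phi$ surjects onto the image of $\Pi_A$ in $\Pic^0(\widetilde A)$, which is the Prym variety. The kernel is both affine and compact, hence finite.
\end{proof}

\end{document}
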